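\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IL}{IL}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Od}{Od}
\DeclareMathOperator{\Ev}{Ev}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newcommand{\bt}{\bm{t}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}

\begin{document}
\title{A Short Proof of the Tang--Farnoud Theorem\\
on Codes for Noisy Duplication Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Data stored in DNA can be corrupted by tandem duplications, which copy a
substring next to itself, and the copy need not be faithful. Tang and Farnoud
constructed a code that corrects any number of exact duplications of length $k$
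together with one duplication whose copy contains a substitution. It costs
about $(2k+4)\log_q n$ symbols more than correcting exact duplications alone.
We give a short proof of their theorem, for the same code and with the same
size bound. The original proof enumerates the effects of the noise on run
lengths and then designs a binary decoder for each effect. In place of the
enumeration, we observe that a shortest description of the error has at most
two blocks of zeros to remove. In place of the binary decoders, we compare two
codewords directly, using an inequality between the weights of their suffixes.
One constraint of the code is never needed.
\end{abstract}

\section{Introduction}
DNA is an attractive medium for archival storage, but it suffers from errors
that are rare in other media. One of these is the tandem duplication, such as
$\mathsf{GATC}\to\mathsf{GAT\underline{AT}C}$. The copying may itself be
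faulty, as in $\mathsf{GATC}\to\mathsf{GAT\underline{AG}C}$, and the
duplication is then called noisy.

Jain et al.~\cite{JFSB} found optimal codes for any number of exact
duplications of a fixed length $k$. Their codes rest on the duplication root,
the word left when all repeats of length $k$ are removed. A noisy duplication
can change the root. Tang et al.~\cite{TYSF} showed how to detect one such
error, and Tang and Farnoud~\cite{TF} showed how to correct it with no loss in
asymptotic rate. Their main theorem~\cite[Theorem~3]{TF} concerns an explicit
code $C_{nd}$, and its proof has three steps. The first determines how the root
can change, through a case analysis on the lengths of four runs of zeros. The
second builds a binary code and decodes about a dozen error patterns for it, so
as to recover the positions of the zeros in $k$ subsequences of the root. The
third repairs the one subsequence that may still be wrong.

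We prove the same theorem with much less casework. For the first step, we take
a \emph{shortest} word on which the substitution produces the observed change
of root. Every block of $k$ zeros in this word must touch one of the two
positions affected by the substitution, so no run lengths have to be computed.
For the second step, we do not decode the binary patterns one by one. We
suppose that two codewords give the same output. A subsequence that has only
gained or lost zeros is then determined by its checksum, and one inequality
shows that the remaining subsequence is the same one for both codewords.

The code, the splitting into $k$ subsequences, and the way the last subsequence
is repaired are due to~\cite{TF}, but no result of that paper is assumed. The
proof uses only the classical single-insertion codes of
Levenshtein~\cite{Lev} and Tenengolts~\cite{Ten}. Locating an inserted zero by
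counting the nonzero symbols to its right is Levenshtein's idea, and the
checksum for adjacent swaps comes from~\cite{GYM}. Termwise comparison of
suffix sums is familiar from deletion codes; see, e.g.,~\cite{SB}. The closest
precedent we know for our first step is~\cite{TFshort}, where the effect of a
substitution on the root is localized for duplications of length at most three.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:channel} describes
the channel, and Section~\ref{sec:code} states the construction and the main
theorem. The proofs are in the appendices.

\section{Notation and Preliminaries}\label{sec:pre}
Fix $q\ge2$, $k\ge1$ and $n>k$, and put $m=n-k$. Words are over
$\Sigma_q=\{0,\dots,q-1\}$, and symbols are added modulo $q$. We write
$\Lambda$ for the empty word, $|\bv|$ for the length of $\bv$, and $\wt(\bv)$
for its number of nonzero symbols.

An exact duplication ($k$-TD) turns $\bu\bv\bw$, with $|\bv|=k$, into
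$\bu\bv\bv\bw$. A noisy duplication ($k$-ND) does the same and then changes one
symbol of the second copy of $\bv$. Neither alters the first $k$ symbols. A
word $\bx$ is determined by these symbols and by its \emph{derivative}
\[
 \bar\phi(\bx)=(x_{k+1}-x_1)(x_{k+2}-x_2)\cdots(x_{|\bx|}-x_{|\bx|-k}).
\]
A $k$-TD inserts $0^k$ into the derivative. Suppose that the resulting
derivative is $\bu$, and that the symbol in position $p+k$ of the word, lying
in the new copy, is then increased by $a\ne0$. In this case $u_p=0$, and the
derivative becomes the word $\bu^{p,a}$ obtained from $\bu$ by adding $a$ in
position $p$ and subtracting $a$ in position $p+k$, if that position exists.

Let $\mu(\bu)$ be obtained from $\bu$ by reducing the length of each maximal
run of zeros modulo $k$. Thus $k$-TDs do not change $\mu(\bar\phi(\bx))$, which
is the derivative of the root of $\bx$~\cite{JFSB}. The set $\Irr(n)$ of
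\emph{irreducible} words consists of the words of length $n$ whose derivative
does not contain $0^k$.

For $1\le j\le k$, \emph{column} $j$ of $\bv$ is the word
$\bv^{(j)}=v_jv_{j+k}v_{j+2k}\cdots$, and
$\IL(\bv)=\bv^{(1)}\cdots\bv^{(k)}$. The symbols of $\bv$ in odd and in even
positions form the words $\Od(\bv)$ and $\Ev(\bv)$, and the partial sums
$v_1,\,v_1+v_2,\dots$ form the word $\CS(\bv)$. We use the checksums
\[
 P(\bv)=\sum_{i:\,v_i\ne0}i,\qquad
 Q(\bv)=\sum_{i=1}^{|\bv|}i\,\wt(v_1\cdots v_i),\qquad
 T_M(\bv)=\Bigl(\sum_i v_i \bmod q,\ \sum_{i:\,v_i\le v_{i+1}}i \bmod M\Bigr).
\]
\emph{Tenengolts' theorem}~\cite{Ten} states that if $|\bv|=|\tilde\bv|\le M$,
$T_M(\bv)=T_M(\tilde\bv)$, and the same word can be obtained from $\bv$ and
from $\tilde\bv$ by inserting one symbol, then $\bv=\tilde\bv$.\footnote{In
\cite{Ten}, $M=|\bv|$, but the argument applies to every $M\ge|\bv|$. Let $\bv$
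and $\tilde\bv$ arise from $\bw$ by deleting positions $i<i'$, respectively.
Equal sums give $w_i=w_{i'}$. Deleting a symbol of $\bw$ deletes one bit of its
signature, the binary word whose $h$th bit is $1$ when $w_h\le w_{h+1}$. By
Levenshtein's theorem~\cite{Lev}, $P\bmod M$ corrects one insertion in binary
words of length less than $M$, so $\bv$ and $\tilde\bv$ have the same
signature. Comparing bits $i,\dots,i'-2$ shows that $w_i\cdots w_{i'}$ is
monotone, hence constant, and so $\bv=\tilde\bv$.}

\section{Noisy duplication channels}\label{sec:channel}
The channel applies any number of $k$-TDs and at most one $k$-ND, in any order.
A code corrects these errors if no two of its codewords have a common output.

Two kinds of change in a column will be important. A pair of words $(\bv,\bt)$
is \emph{clean} if one of them is obtained from the other by deleting at most
two zeros, lying within three consecutive positions. The pair is \emph{noisy}
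if $\bt$ is obtained from $\bv$ by one of the substring replacements in
Table~\ref{tab:noisy}.

\begin{table}[ht]
\centering
\caption{Replacements defining a noisy pair $(\bv,\bt)$, where $a\ne0$ and
$b\ne a$. A terminal replacement occurs at the end of the word.}
\label{tab:noisy}
\begin{tabular}{c|c|c}
\hline
$|\bt|-|\bv|$ & inner & terminal\\ \hline
$0$ & $0b\to a(b-a)$ & $0\to a$\\
$1$ & $b\to a(b-a)$ & $\Lambda\to a$\\
$2$ & $\Lambda\to a(-a)$ & none\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:channel}
Let $\bx''$ be an output of the channel for the input $\bx\in\Irr(n)$. Put
\[
 \bz=\bar\phi(\bx),\qquad \by=\mu(\bar\phi(\bx'')),\qquad
 \delta=(|\by|-|\bz|)/k,\qquad \Delta=\wt(\by)-\wt(\bz).
\]
Then $\Delta\in\{0,1,2\}$, and the following hold.
\begin{itemize}
\item[(i)] If $\delta=\Delta=0$, each $\bz^{(j)}$ equals $\by^{(j)}$ or differs
from it by one swap of a zero with an adjacent nonzero symbol.
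\item[(ii)] Otherwise, the pair $(\bz^{(j)},\by^{(j)})$ is clean for every $j$
with at most one exception, and the exceptional pair is noisy.
\end{itemize}
\end{theorem}

Appendix~\ref{app:channel} contains the proof.

\begin{example}
Take $q=k=3$, $p=3$ and $a=1$.
\begin{itemize}
\item If $\bz=121$ is expanded to $\bu=100020001$, then
$\by=\bu^{p,a}=101022001$. The columns change by $1\to100$, $2\to020$ and
$1\to\underline{12}1$. The first two pairs are clean and the third is noisy.
\item If $\bz=121001$ is expanded to $\bu=100021001$, then
$\bu^{p,a}=101020001$ and $\by=101021$. The only change is the swap $20\to02$
in column $2$.
\end{itemize}
\end{example}

\section{Error-correcting codes for noisy duplication channels}\label{sec:code}
The checksum $P$ determines a clean column, and it also prevents a clean column
from being mistaken for a noisy one.

\begin{theorem}\label{thm:column}
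Let $\bv$ and $\tilde\bv$ be words of length $N$ with
$P(\bv)\equiv P(\tilde\bv)\pmod{2N+3}$, and let $(\bv,\bt)$ be clean.
\begin{itemize}
\item[(a)] If $(\tilde\bv,\bt)$ is clean, then $\tilde\bv=\bv$.
\item[(b)] The pair $(\tilde\bv,\bt)$ is not noisy.
\end{itemize}
\end{theorem}

This is proved in Appendix~\ref{app:column}. We now recall the code.

\begin{construction}[{\cite[Construction 4]{TF}}]
Let $N_j$ be the length of column $j$ of a word of length $m$. The code
$C_{nd}$ consists of all $\bx\in\Irr(n)$ for which, with $\bz=\bar\phi(\bx)$,
the following quantities take prescribed values:
\begin{align}
 &P(\bz^{(j)})\bmod(2N_j+3),\quad 1\le j\le k,\label{c:P}\\
 &Q(\bz^{(j)})\bmod(2N_j+1),\quad 1\le j\le k,\label{c:Q}\\
 &\wt(\bz)\bmod5,\label{c:wt}\\
 &T_{\lceil m/2\rceil}(\Od(\IL(\bz)))\ \text{ and }\
  T_{\lceil m/2\rceil}(\Ev(\IL(\bz))),\label{c:OE}\\
 &T_m(\CS(\IL(\bz))),\label{c:CS}\\
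 &T_m(\IL(\bz)).\label{c:IL}
\end{align}
\end{construction}

\begin{theorem}[{\cite[Theorem 3]{TF}}]\label{thm:main}
For every choice of the prescribed values, $C_{nd}$ corrects any number of
$k$-TDs together with at most one $k$-ND. For some choice,
\begin{equation}\label{eq:size}
 \frac{|\Irr(n)|}
 {5q^4\lceil\frac{n-k}{2}\rceil^2\,(4\lceil\frac nk\rceil^2-1)^k\,(n-k)^2}
 \le|C_{nd}|\le|\Irr(n)|.
\end{equation}
\end{theorem}

The proof, in Appendix~\ref{app:main}, does not use~\eqref{c:IL}. Omitting that
constraint improves the lower bound by a factor of $q(n-k)$.

Asymptotic optimality follows at once. The codewords of any code for exact
duplications have distinct roots~\cite{JFSB}, and these roots have at most
$n/k$ possible lengths. Appending a nonzero symbol to the derivative shows that
$|\Irr(n)|$ is nondecreasing in $n$, so such a code has at most
$(n/k)|\Irr(n)|$ words. For fixed $q$ and $k$, this bound and the lower bound
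in~\eqref{eq:size} differ by a factor polynomial in $n$, and so give the same
asymptotic rate.

\section{Conclusion}
We have reproved the theorem of Tang and Farnoud by passing to a shortest
description of the error and comparing two codewords column by column.

Appendix~\ref{app:channel} also shows that $\by$ arises from $\bz$ by replacing
one substring of length less than $3k$ with another. For fixed $q$ and $k$, an
irreducible word therefore shares an output with only $O(n^2)$ others. The
usual greedy argument for substring edits (cf.~\cite{LTLGF}) then gives a
non-explicit code with $\Omega(|\Irr(n)|/n^2)$ words, so the coefficient $2k+4$
is not the smallest possible. For unconstrained words, one substring edit can
be corrected with redundancy $\log n+O(\log\log n)$~\cite{LTLGF,YG}. Adapting
those constructions to irreducible words is a natural next step.

\appendices
\section{Proof of Theorem~\ref{thm:channel}}\label{app:channel}
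\begin{IEEEproof}
If no duplication is noisy, then $\by=\bz$. Otherwise there are $\bu$, $p$ and
$a\ne0$ such that $u_p=0$ and, with $\bu'=\bu^{p,a}$,
\[
 \mu(\bu)=\bz,\qquad \mu(\bu')=\by.
\]
Among all such triples, choose one with $\bu$ as short as possible.

Call an occurrence of $0^k$ a \emph{block}. Every block of $\bu$ or $\bu'$
contains position $p$ or position $p+k$. Indeed, a block avoiding both is
common to $\bu$ and $\bu'$ and is too long to fit between the two positions, so
deleting it from both words would give a shorter choice. Call a block
\emph{left} if it contains $p$ and \emph{right} if it contains $p+k$. The map
$\mu$ deletes disjoint blocks, and $u'_p\ne0$. Hence $\bz$ is $\bu$ with at
most one left and at most one right block deleted, and $\by$ is $\bu'$ with at
most one right block deleted.

Deleting a block removes one zero from each column. In the column $j$
containing position $p$, this zero is in position $p$ for a left block and in
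position $p+k$ for a right block. Any other column is the same in $\bu$ and
$\bu'$, and its positions are congruent modulo $k$ to some $g$ with $p<g<p+k$.
It loses position $g-k$ or $g$ to a left block, and position $g$ or $g+k$ to a
right block. These are three consecutive positions of the column. Write
$b=u_{p+k}$ when this position exists.

\emph{Case 1: $b\ne a$, or position $p+k$ does not exist.} Then $\bu'$ has no
block, so $\by=\bu'$, and $\bz$ is $\bu$ with $\delta$ blocks deleted. All
columns other than $j$ give clean pairs. In column $j$, the word $\by$ has
$a(b-a)$ where $\bz$ has $0b$ with $\delta$ zeros deleted. If position $p+k$
does not exist, it has instead a final $a$ where $\bz$ has $0$ with $\delta$
zeros deleted. These are the entries of Table~\ref{tab:noisy}. Thus
$\Delta\in\{1,2\}$ and (ii) holds.

\emph{Case 2: $b=a$.} Then $\Delta=0$, the word $\bu$ has no right block, and
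column $j$ reads $0a$ in $\bu$ and $a0$ in $\bu'$. If no block is deleted, (i)
holds. If exactly one is deleted, then $\delta=\pm1$, column $j$ changes by
$a\to a0$ or $0a\to a$, and all pairs are clean, so (ii) holds. If a block is
deleted from each word, then $\delta=0$ and $\bz^{(j)}=\by^{(j)}$. In any other
column, $\bz$ and $\by$ arise from the same word by deleting one zero each,
within three consecutive positions. The results agree unless these positions
hold $0c0$ with $c\ne0$, in which case they read $c0$ and $0c$. So (i) holds.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:column}}\label{app:column}
\begin{IEEEproof}
Put $\delta=|\bt|-N$.

(a) The \emph{depth} of a zero is the number of nonzero symbols to its right.
Deleting a zero lowers $P$ by its depth and leaves all other depths unchanged.
Hence $P(\bt)-P(\bv)=\operatorname{sgn}(\delta)\,\sigma$, where $\sigma$ is the
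total depth of the $|\delta|$ deleted zeros. Since $0\le\sigma\le2N$, the
congruence gives the same $\sigma$ for $\bv$ and $\tilde\bv$. If two zeros are
deleted, their depths differ by at most one, so they are
$\lfloor\sigma/2\rfloor$ and $\lceil\sigma/2\rceil$. The depth of a zero
identifies its run. Therefore $\bt$, $\delta$ and $\sigma$ determine $\bv$, and
$\tilde\bv=\bv$.

(b) Suppose that $(\tilde\bv,\bt)$ is noisy. By Table~\ref{tab:noisy},
$\tilde\bv$ arises from $\bt$ by deleting $\delta\ge0$ nonzero symbols and
altering at most $2-\delta$ other nonzero symbols, and
$\wt(\tilde\bv)<\wt(\bt)$. The word $\bv$ arises from $\bt$ by deleting
$\delta$ zeros. Let $W_\ell$ denote the weight of the last $\ell$ symbols of a
word. For $1\le\ell\le N$,
\[
 W_{\ell+\delta}(\bt)-2\ \le\ W_\ell(\tilde\bv)\ \le\ W_\ell(\bt)\ \le\
 W_\ell(\bv)\ \le\ W_{\ell+\delta}(\bt).
\]
The two middle inequalities hold because deleting or altering a nonzero symbol
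cannot increase $W_\ell$, and deleting a zero cannot decrease it. The two outer
ones hold because the last $\ell$ symbols of $\bv$ or $\tilde\bv$ come from the
last $\ell+\delta$ symbols of $\bt$, with $\delta$ of them discarded and, for
$\tilde\bv$, at most $2-\delta$ altered.

For words of length $N$ we have $P=\sum_{\ell=1}^NW_\ell$. So
$P(\bv)-P(\tilde\bv)$ is a sum of $N$ terms, each between $0$ and $2$, and it
is divisible by $2N+3$. Every term therefore vanishes, giving
$\wt(\tilde\bv)=\wt(\bv)=\wt(\bt)$, a contradiction.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{IEEEproof}
Suppose that $\bx,\tilde\bx\in C_{nd}$ have a common output. Their first $k$
symbols agree, so it suffices to show that their derivatives $\bz$ and
$\tilde\bz$ are equal. In Theorem~\ref{thm:channel} the two codewords have the
same $\by$ and $\delta$, and by~\eqref{c:wt} the same $\Delta$.

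Suppose that $\delta=\Delta=0$. Swapping a zero and a nonzero symbol in
positions $h,h+1$ of a column changes only the weight of its $h$th prefix, and
so changes $Q$ by $\pm h$. As $1\le h<N_j$, constraint~\eqref{c:Q} determines
whether and where column $j$ was swapped. Hence $\bz=\tilde\bz$.

Otherwise, Theorem~\ref{thm:channel}(ii) applies to both codewords. By
\eqref{c:P} and Theorem~\ref{thm:column}, a column that is clean for one of
them is clean for the other, and is the same in $\bz$ and $\tilde\bz$. We may
thus assume that some column $j$ is noisy for both, and that $\bz$ and
$\tilde\bz$ agree in all other columns.

By~\eqref{c:OE}, $\bz$ and $\tilde\bz$ have the same symbol sum modulo $q$. A
terminal replacement changes this sum, while inner replacements and clean
changes preserve it. So the two replacements are both terminal or both inner.
If they are terminal, $\by^{(j)}$ and $\delta$ determine column $j$, and we are
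done. If they are inner, let $\bw$ be $\IL(\bz)$ with column $j$ replaced by
$\by^{(j)}$. The same word $\bw$ results from $\tilde\bz$. Consider the three
rows of Table~\ref{tab:noisy}.
\begin{itemize}
\item If $\delta=0$, let the replacement $0b\to a(b-a)$ occupy positions
$h,h+1$ of the column. Then $P(\by^{(j)})-P(\bz^{(j)})$ equals $h$ if
$\Delta=1$ and $2h+1$ if $\Delta=2$. This is less than $2N_j$, so~\eqref{c:P}
determines $h$. The symbol $b$ is the sum of the two symbols of $\by^{(j)}$ in
these positions, so column $j$ is determined.
\item If $\delta=1$, the replacement $b\to a(b-a)$ inserts one partial sum and
preserves the others. Thus $\CS(\bw)$ arises from $\CS(\IL(\bz))$ by one
insertion, and likewise for $\tilde\bz$. By~\eqref{c:CS} and Tenengolts'
theorem, $\CS(\IL(\bz))=\CS(\IL(\tilde\bz))$.
\item If $\delta=2$, two adjacent symbols are inserted. Thus $\Od(\bw)$ and
$\Ev(\bw)$ arise from $\Od(\IL(\bz))$ and $\Ev(\IL(\bz))$ by one insertion
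each, and likewise for $\tilde\bz$. By~\eqref{c:OE} and Tenengolts' theorem,
$\IL(\bz)=\IL(\tilde\bz)$.
\end{itemize}
Since $\CS$ and $\IL$ are injective, $\bz=\tilde\bz$ in each case.

Finally, $N_j\le\lceil n/k\rceil-1$ gives
$(2N_j+3)(2N_j+1)\le4\lceil n/k\rceil^2-1$. The quantities
\eqref{c:P}--\eqref{c:IL} therefore partition $\Irr(n)$ into at most
\[
 \bigl(4\lceil n/k\rceil^2-1\bigr)^k\cdot5\cdot
 \bigl(q\lceil m/2\rceil\bigr)^2\cdot(qm)^2
\]
codes, and the largest of them satisfies~\eqref{eq:size}.
\end{IEEEproof}

\end{document}
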